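\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\KK}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}

\title[Cubic fourfolds containing a plane]
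{A short proof of the rationality criterion for cubic fourfolds containing a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of Singh's theorem that a smooth cubic fourfold
containing a plane is rational exactly when its algebraic lattice is
admissible. For sufficiency, we attach a cohomology class modulo two to a
quadric surface bundle, and a single congruence modulo four selects a
rational model. For necessity, we work directly from Iritani's blow-up
formula. Monodromy and Noether's formula identify the K3 surface, with no
computation of the quantum cohomology of the cubic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A smooth cubic fourfold \(X\) containing a plane is birational to a quadric
surface bundle over \(\PP^2\). Voisin \cite{Voi} related its cohomology to
that of the discriminant double plane. Hassett \cite{Has99} found countably
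many families in which the bundle has a section, so that \(X\) is rational;
see \cite{RS} for explicit sections. Rational examples without a section were
studied by Auel, Bernardara, Bolognesi, and V\'arilly-Alvarado \cite{ABBV}.
Hassett \cite{Has00} also determined when a cubic fourfold has an associated
K3 surface. This is the admissibility condition on
\(A(X)=H^4(X,\ZZ)\cap H^{2,2}(X)\), defined in Section~\ref{sec:lattices}.

Van Geemen \cite{vG} showed that the Brauer classes of order two on a very
general double plane come from cubic fourfolds, Verra fourfolds, and nets of
quadrics in \(\PP^5\). Ingalls, Obus, Ozman, and Viray \cite{IOOV} described
such classes by symmetric resolutions. Birational maps between the
corresponding quadric bundles appear in \cite{BKK,GvG2,JMM}.

Obstructions to rationality come from Iritani's blow-up formula \cite{Ir1},
through the atoms of Katzarkov, Kontsevich, Pantev, and Yu \cite{KKPY}.
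Gu\'er\'e showed that a rational cubic fourfold has the transcendental Hodge
structure of a K3 surface, first over \(\QQ\) \cite{Gu1} and then, following
\cite{OAI}, over \(\ZZ\) \cite{Gu2}.

Singh \cite{Singh} combined these developments to prove that (a) and (b)
below are equivalent. Our purpose is to simplify the proof, and condition (c)
serves as the intermediate step. Let \(H\) be the square of the hyperplane
class, and put
\[
 d(R)=3R^2-(R\cdot H)^2\qquad (R\in A(X)).
\]

\begin{theorem}\label{thm:main}
For a smooth complex cubic fourfold \(X\) containing a plane, the following
are equivalent:
\begin{enumerate}
\item[(a)] \(X\) is rational;
\item[(b)] \(A(X)\) is admissible;
\item[(c)] \(d(R)\equiv2\pmod4\) for some \(R\in A(X)\).
\end{enumerate}
\end{theorem}

\noindent\textbf{Outline of Proof.}
The implication (b)\(\Rightarrow\)(c) is immediate. For
(c)\(\Rightarrow\)(a), specialization lets us assume that the double plane
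\(B\) is smooth. A quadric bundle \(W\) has a class \(b_W\in H^2(B,\ZZ/2)\).
Up to the polarization, every class occurs, and adding a divisor class does
not change the birational type. Unless the bundle of \(X\) has a section,
\(R\) gives a divisor class \(D\) with \((b_W+D)^2\equiv0\pmod4\). This
congruence forces the model of \(b_W+D\) to be visibly rational, or to be a
Verra fourfold whose second projection has a section.

The rational models and the use of specialization are those of \cite{Singh},
with precedents in \cite{BKK,CKKM}. The class \(b_W\) is a concrete form of
the \(B\)-field lifts studied in \cite{vG,GvG1}. What changes is that we
compute it on \(W\) itself, by one intersection formula valid for all the
models. This replaces the rank-three classification \cite{YY}, the Brauer
class computations \cite{GvG1,GvG2}, the parity of theta characteristics, and
the comparison of discriminant forms.

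For (a)\(\Rightarrow\)(b), Singh relies on \cite{Gu1,Gu2}. We prove this
direction from Iritani's general formula. The plan of following an atom
through a weak factorization is that of \cite{KKPY,Gu1}, and its compatibility
with integral lattices was discovered in \cite{OAI,Gu2}. We obtain this
compatibility by differentiating a projector. We then recognize the K3
surface from an \(\mathrm O(21)\)-symmetry and Noether's formula. Monodromy
was used earlier in quantum cohomology by Hu \cite{Hu}, and for the
irrationality of Hodge-general fourfolds in \cite{BFGMP}; see also Fay's
Noether-type criterion \cite{Fay}. We need no non-archimedean evaluation
maps, Birkhoff factorization, or values of Gromov--Witten invariants of \(X\).

Condition (c) also gives Singh's rank-three statement at once.

\begin{corollary}\label{cor:rank-three}
Let \(X\) contain a plane \(P\), and suppose that \(H,P,R\in A(X)\) have Gram
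matrix
\[
 \begin{pmatrix}3&1&0\\1&3&\tau\\0&\tau&2n\end{pmatrix}.
\]
If \(\tau\) or \(n\) is odd, then \(X\) is rational. The converse holds when
\(H,P,R\) generate \(A(X)\).
\end{corollary}

\medskip
\noindent\textbf{Outline.}
Section~2 fixes notation and states the results we quote.
Sections~\ref{sec:class}--\ref{sec:specialization} prove sufficiency.
Section~\ref{sec:necessity} proves necessity and concludes.

\medskip
\noindent\textbf{AI Disclosure.}
This paper was written by an AI system.

\section{Preliminaries}

\subsection{Cubic fourfolds and lattices}\label{sec:lattices}
A labelling of \(X\) is a primitive rank-two sublattice
\(\langle H,R\rangle\subset A(X)\). Its discriminant is \(d(R)\). By
\cite[Theorem~1.0.1]{Has00}, this number is even and at least \(8\), and the
cubics with a labelling of a given discriminant \(d\) form a divisor
\(\cC_d\). The members of \(\cC_8\) are the cubics containing a plane
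\cite{Voi,Has00}. The lattice \(A(X)\) is \emph{admissible} if the
discriminant of some labelling is not divisible by \(4\), by \(9\), or by any
odd prime \(p\equiv2\pmod3\).

Write \(T(X)\) and \(T(S)\) for the transcendental lattices of \(X\) and of a
surface \(S\). The Tate twist \((-1)\) also reverses the sign of the pairing.

\begin{lemma}[Addington--Thomas]\label{lem:AT}
If \(T(X)\simeq T(S)(-1)\) for a projective K3 surface \(S\), then \(A(X)\)
is admissible.
\end{lemma}
\begin{proof}
We recall the argument of \cite[Section~8]{AT}. With its sign reversed,
\(T(X)\) embeds primitively in the Mukai lattice of \(X\), which is even and
unimodular of signature \((4,20)\). By \cite[Theorem~3.1]{AT}, \(A(X)\) is
admissible if and only if the orthogonal complement contains a hyperbolic
plane. The complement of \(T(S)\) in the isometric lattice \(H^*(S,\ZZ)\)
does contain one. In that situation the primitive embedding is unique up to
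isometry \cite[Theorem~1.14.4]{Nik}.
\end{proof}

\subsection{Quadric surface bundles}\label{sec:bundles}
Fix a smooth sextic \(C=\{f_C=0\}\subset\PP^2\). Let \(\pi:B\to\PP^2\) be the
K3 double cover branched along \(C\), with involution \(\iota\). We write
\(h\) for the class of a line and for all its pullbacks. On \(B\) we have
\(h^2=2\) and \(\iota^*D=(D\cdot h)h-D\).

A \emph{quadric bundle} will mean the zero locus \(W\subset\PP(\cE)\) of a
line-bundle-valued quadratic form on a rank-four bundle \(\cE\) over
\(\PP^2\), whose determinant has divisor \(C\). Here \(\PP(\cE)\)
parametrizes lines in \(\cE\). Put \(\xi=c_1(\OO_{\PP(\cE)}(1))|_W\), and let
\(f=h^2\in H^4(W,\ZZ)\) be the class of a fiber.

For a symmetric matrix of functions \(M(x)\), the differential of \(\det M\)
is \(\operatorname{tr}(\operatorname{adj}(M)\,dM)\). Hence, at a zero \(x_0\)
of the determinant,
\begin{equation}\label{eq:smooth}
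 d(\det M)_{x_0}\ne0\iff
 \ker M(x_0)\text{ is a line }\CC v\text{ and }d(v^tMv)_{x_0}\neq0 .
\end{equation}
So \(W\) is smooth and its fibers have corank at most one. The variety \(F\)
of lines in the fibers is then a smooth \(\PP^1\)-fibration \(p:F\to B\)
\cite[Appendix~B]{ABB}. A point of a smooth quadric surface is the same as a
pair of lines, one from each ruling. Thus the generic fiber of \(W\) is the
Weil restriction of the generic fiber of \(p\) from \(\CC(B)\) to
\(\CC(\PP^2)\). In particular, a rational section of \(p\) gives one of
\(W\to\PP^2\), and then \(W\) is rational.

Two kinds of bundles will occur.
\begin{itemize}
\item \emph{Cubic type}: \(\cE=\OO^3\oplus\OO(-1)\), with values in
\(\OO(1)\). Then \(W\) has class \(2\xi+h\) in the blow-up of \(\PP^5\) along
a plane, so \(\xi^4=\xi^3h=3\) on \(W\). An example is \(\Bl_PX\), when its
discriminant is smooth.
\item \emph{Verra type}: \(\cE=\OO^3\oplus\OO(1)\), with the
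\(\OO(2)\)-valued form \(y^tM(x)y-w^2\), where \(M\) has quadratic entries.
Then \(W\) is a double cover of \(\PP^2_x\times\PP^2_y\), and \(\xi\) comes
from \(\PP^2_y\), so \(\xi^3=0\). The fibers of \(W\to\PP^2_y\) are quadric
surfaces in the coordinates \((x:w)\), and the generic one is smooth.
\end{itemize}

We use the following case of \cite[Theorem~B]{Be00}.

\begin{theorem}[Beauville]\label{thm:beauville}
Let \(\theta\) be a line bundle on \(C\) whose square is a power of
\(\OO_C(1)\). Its minimal resolution on \(\PP^2\) is given by a symmetric
matrix \(M\) with determinant \(f_C\). Thus there are integers
\(e_1\le\dots\le e_n\) of equal parity and sum \(6\), such that \(M_{ij}\) is
homogeneous of degree \((e_i+e_j)/2\), and \(M_{ij}=0\) if \(e_i+e_j\le0\).
\end{theorem}

\subsection{Quantum cohomology and blow-ups}\label{sec:quantum}
For a smooth connected projective variety \(V\), put
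\(H^{(k)}(V)=\bigoplus_{p-q=k}H^{p,q}(V)\). Choose a basis
\(\phi_i\in H^{p_i,p_i}(V)\) of \(H^{(0)}(V)\), with \(\phi_0=1\). We consider
the big quantum product \(\star\) at \(\bt=\sum t_i\phi_i\), and the Euler
element
\[
 \Eu=c_1(V)+\sum(1-p_i)t_i\phi_i .
\]
Curve classes are taken modulo torsion. By the string, divisor, and dimension
axioms, the structure constants have the form
\[
 \sum_{\beta\text{ effective}}P_\beta\,y^\beta,\qquad
 y^\beta=Q^\beta e^{\bt\cdot\beta},\qquad P_\beta\in\CC[t_i:p_i\ne1].
\]
They are homogeneous for \(\deg t_i=1-p_i\) and
\(\deg Q^\beta=c_1(V)\cdot\beta\). Let \(\cR_V\) be the ring spanned by all
homogeneous series of this form.

Order the monomials multiplicatively, comparing first the degree of \(\beta\)
for an ample class. Each nonzero series has a least monomial, so \(\cR_V\) is
a domain. Let \(\KK_V\) be an algebraic closure of its fraction field. The
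derivations \(\partial_i=\partial/\partial t_i\) extend to \(\KK_V\), and
\emph{their field of constants is \(\CC\)}. Indeed, if they kill a nonzero
fraction \(g/g'\), then \(g\) and \(g'\) have the same least monomial.
Applying this to \(g/g'-c\) for a suitable \(c\in\CC\) gives \(g/g'=c\). A
constant of \(\KK_V\) has a minimal polynomial with constant coefficients, so
it also lies in \(\CC\).

Since virtual classes are algebraic, the algebra \((H^*(V,\KK_V),\star)\) is
graded by \(k\). Adapting the terminology of \cite{KKPY}, we call the
generalized eigenspaces of \(\Eu\,\star\) the \emph{atoms} of \(V\). Each
atom \(\cA=\bigoplus\cA^{(k)}\) is a graded direct factor of this algebra.

Let \(\varphi:\widetilde V\to V_0\) be the blow-up of a smooth connected
center \(Z\) of codimension \(r\ge2\), and put \(V_1=\dots=V_{r-1}=Z\). Let
\(\psi:H^*(Z)\to H^{*+2}(\widetilde V)\) be pullback to the exceptional
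divisor followed by pushforward. Set
\[
 \Lambda=\CC[q^{\pm1/(r-1)}][[Q]],\qquad\deg q=r-1,
\]
where \(Q\) is the Novikov variable of \(V_0\) and completions are graded.
Send the Novikov monomial of a class \(\beta\) on \(\widetilde V\) or \(V_j\)
to \(Q^{\bar\beta}\) times the power of \(q\) that preserves its degree,
where \(\bar\beta\) is the image of \(\beta\) in \(V_0\). For
\(\widetilde V\) this map is injective.

\begin{theorem}[Iritani]\label{thm:iritani}
There is a homogeneous change of variables
\(\bt_j(\tilde\bt)\in H^*(V_j)\otimes\Lambda[[\tilde\bt]]\), \(0\le j<r\),
where \(\tilde\bt\in H^*(\widetilde V)\), with the following properties.
\begin{enumerate}
\item[(i)] Its Jacobian \(J\) is an isomorphism of algebras
\[
 (H^*(\widetilde V),\star_{\tilde\bt})\longrightarrow
 \textstyle\prod_j(H^*(V_j),\star_{\bt_j})
\]
over \(\Lambda[[\tilde\bt]]\), and it preserves the Euler elements.
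\item[(ii)] It is equivariant for the action of \(\CC^*\) with weight \(k\)
on \(H^{(k)}\).
\item[(iii)] The value \(J^\circ\) of \(J\) at \(Q=\tilde\bt=0\) satisfies,
as \(q\to\infty\),
\begin{align*}
 J^\circ\varphi^*\alpha&=\bigl(\alpha+O(q^{-1}),O(1),\dots,O(1)\bigr),\\
 J^\circ\psi\gamma&=\bigl(O(q^{-1}),\pm q\gamma+O(1)\bigr)
 \qquad\text{if }r=2.
\end{align*}
\end{enumerate}
\end{theorem}

See \cite[Corollary~1.2, Section~5.7, and Theorem~5.18]{Ir1} for (i) and
(iii), and \cite[Proposition~8]{Ir2} for (ii).

\section{Rationality in \texorpdfstring{\(\cC_8\)}{C8}}

\subsection{The class of a quadric bundle}\label{sec:class}
Let \(W\) be a quadric bundle, and let \(E\subset\cE_F\) be the tautological
rank-two bundle on \(F\). Since \(H^3(B,\ZZ)=0\), we have
\(H^2(F,\ZZ)=p^*H^2(B,\ZZ)\oplus\ZZ\eta\), with \(\eta\) of degree one on the
fibers of \(p\). The degree of \(E\) on these fibers is \(-2\). Hence there
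is a unique class \(b_W\in H^2(B,\ZZ/2)\) with
\[
 p^*b_W=c_1(E)\bmod2 .
\]
The square of a class in \(H^2(B,\ZZ/2)\) is well defined modulo \(4\),
through any integral lift.

\begin{lemma}\label{lem:birational}
If \(b_W+b_{W'}\) is the reduction of a divisor class \(D\), then \(W\) and
\(W'\) are birational.
\end{lemma}
\begin{proof}
On \(F\times_BF'\), the integral class \(D-c_1(E)-c_1(E')\) is divisible by
two. By the Lefschetz \((1,1)\)-theorem, its half comes from a line bundle.
This has bidegree \((1,1)\) on the generic fiber over \(B\), where a general
section cuts out the graph of an isomorphism between the two conics. Now take
Weil restrictions.
\end{proof}

The next lemma is a variant of Voisin's comparison of lattices
\cite[Section~1]{Voi}. We take \(H^4(W,\ZZ)\) modulo torsion.

\begin{lemma}\label{lem:cylinder}
There is a surjection \(\delta\) from \(f^\perp\subset H^4(W,\ZZ)\) to
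\(H^2(B,\ZZ)\) such that
\begin{equation}\label{eq:delta}
 z\cdot z'=\delta z\cdot\iota^*\delta z',\qquad
 z\cdot\xi h=\delta z\cdot h,\qquad
 z\cdot\xi^2\equiv\delta z\cdot b_W\pmod2 .
\end{equation}
It sends Hodge classes to divisor classes, and every divisor class is the
image of an algebraic cycle. Moreover,
\begin{equation}\label{eq:invariants}
 b_W\cdot h\equiv\xi^3h\pmod2,\qquad
 b_W^2\equiv(\xi^3h)^2-\xi^4\pmod4 .
\end{equation}
\end{lemma}
\begin{proof}
Let \(u:\PP(E)\to F\) be the universal line and \(\ev:\PP(E)\to W\) the
natural map. Consider the adjoint maps
\[
 c=\ev_*u^*:H^4(F,\ZZ)\to H^4(W,\ZZ),\qquad
 a=u_*\ev^*:H^4(W,\ZZ)\to H^2(F,\ZZ).
\]
We have \(a(f)=0\), \(a(\xi h)=h\), and \(a(\xi^2)=-c_1(E)\). The map
\(p_*:H^4(F,\ZZ)\to H^2(B,\ZZ)\) is onto. Its kernel is generated by the
class of a fiber of \(p\), which \(c\) sends to \(f\).

The correspondence \(ac\) is a four-dimensional cycle on \(F\times F\),
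supported on the pairs of lines that meet. This locus is the union of the
diagonal, of dimension three, and the irreducible fourfold
\(\{p(\ell')=\iota p(\ell)\}\). The latter has multiplicity one, because
\(\ev\) is \'etale over \(\PP^2\setminus C\) and two lines in opposite
rulings meet once. Therefore
\begin{equation}\label{eq:ac}
 ac=p^*\iota^*p_*,\qquad
 c(\gamma)\cdot c(\gamma')=p_*\gamma\cdot\iota^*p_*\gamma'.
\end{equation}

There is a class \(s\in H^4(W,\ZZ)\) with \(s\cdot f=1\). To obtain it, take
a topological line bundle with Chern class \(u^*\eta\) and push it forward by
\(\ev\) in topological \(K\)-theory. The result restricts to
\(\OO(1,0)\oplus\OO(0,1)\) on a smooth fiber, so its second Chern class will
do. Also, \(\rk H^4(W,\ZZ)\le24\) by the Leray spectral sequence, since the
nonzero direct images of \(\QQ\) on \(\PP^2\) are \(\QQ,\pi_*\QQ,\QQ\), in
degrees \(0,2,4\).

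It follows that \(f^\perp/\ZZ f\) is a free group of rank at most \(22\) with
an integral pairing. By \eqref{eq:ac}, the image of \(c\) in it is unimodular
of rank \(22\), and so is the whole group. Thus \(c\) is an isomorphism onto
\(f^\perp\). Put \(\delta=p_*c^{-1}\). Then \eqref{eq:delta} follows from
\eqref{eq:ac} and the values of \(a\) above.

Since \(a(z)=p^*\iota^*\delta z\), the map \(\delta\) preserves Hodge
classes. By Tsen's theorem, an irreducible curve \(\Gamma\subset B\) is the
birational image of a curve \(\gamma\subset F\). The cycle \(c(\gamma)\) is
algebraic, and \(\delta c(\gamma)=\Gamma\).

Finally, \(z_0=\xi^2-2s\) lies in \(f^\perp\). Comparing the first and third
formulas in \eqref{eq:delta} shows that \(\iota^*\delta z_0\) lifts \(b_W\).
Its product with \(h\) is \(z_0\cdot\xi h\), and its square is
\((z_0\cdot\xi h)^2-z_0^2\). Reducing these gives \eqref{eq:invariants}.
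\end{proof}

For the two types of Section~\ref{sec:bundles}, we obtain
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 & b_W\cdot h\bmod2 & b_W^2\bmod4 & (b_W+h)^2\bmod4\\ \hline
 \text{cubic type}&1&2&2\\
 \text{Verra type}&0&0&2
\end{array}
\end{equation}

\subsection{Quadric bundles with prescribed class}
The following proposition is an analogue, for classes modulo two, of the
descriptions of Brauer classes in \cite{vG,IOOV}. Its proof is a topological
version of the residue method of Artin and Mumford \cite{AM}.

\begin{proposition}\label{prop:models}
For every \(b\in H^2(B,\ZZ/2)\), there is a quadric bundle \(W\) with
\(b_W\in\{b,b+h\}\) which is rational, of cubic type, or of Verra type.
\end{proposition}
\begin{proof}
Cohomology in this proof has coefficients \(\ZZ/2\). A nondegenerate complex
quadratic bundle is topologically the complexification of a Euclidean bundle,
so it has Stiefel--Whitney classes \(w_i\). We work on the cone
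\(\CC^3\setminus0\), where \(\OO(1)\) is trivial and \(H^2=H^3=0\). Let
\(\widehat C\) be the zero locus of \(f_C\) there, let \(U\) be its
complement, and let \(\widetilde U\to U\) be the double cover \(w^2=f_C\).

\smallskip
\emph{Step 1: descending \(b\).}
The natural map \(\rho:\widetilde U\to B\) is obtained from a
\(\CC^*\)-bundle with Euler class \(-h\) by removing the smooth connected
principal divisor \(w=0\). By the two Gysin sequences, the kernel of
\(\rho^*\) on \(H^2(B)\) is \(\{0,h\}\). The transfer of \(\rho^*b\) to \(U\)
is the pullback of \(\pi_*b\in H^2(\PP^2)\), which already vanishes on the
cone. By the transfer sequence, \(\rho^*b\) is the pullback of a class
\(\alpha\in H^2(U)\).

\smallskip
\emph{Step 2: a matrix with \(w_2=\alpha\).}
The units on \(\widehat C\) are constant, so the Gysin and Kummer sequences
give
\[
 \res:H^2(U)\xrightarrow{\ \sim\ }H^1(\widehat C)=\Pic(\widehat C)[2]
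 =\bigl(\Pic(C)/\ZZ\,\OO_C(1)\bigr)[2].
\]
Represent \(\res\alpha\) by a line bundle \(\theta\) on \(C\), and take \(M\)
as in Theorem~\ref{thm:beauville}. It is a nondegenerate form on \(U\). On a
tubular neighborhood of \(\widehat C\) it splits topologically as
\(M'\perp M''\), with \(M'\) nondegenerate and \(M''\) of rank one. Off
\(\widehat C\) we have
\[
 w_2(M)=w_2(M')+w_1(M')w_1(M'').
\]
The classes of \(M'\) extend across \(\widehat C\). The residue of
\(w_1(M'')\) is \(1\), because \(\det M\) vanishes simply. Hence
\(\res w_2(M)=w_1(M')|_{\widehat C}\). This class corresponds to the line
bundle
\[
 \det(\OO_{\widehat C}^n/\ker M)=(\ker M)^\vee=\coker M=\theta .
\]
Thus \(w_2(M)=\alpha\).

\smallskip
\emph{Step 3: the possible degrees.}
We claim that all \(e_i\) are positive, unless \((e_i)=(0,2,2,2)\). Suppose
that exactly \(k\ge1\) of them are nonpositive, and let \(j\le k\). The upper
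left \(j\times j\) block of \(M\) is zero. By \eqref{eq:smooth}, the first
\(j\) columns are therefore independent at every \(x\ne0\). They vanish at
\(x=0\). If they had at most \(j+1\) nonzero rows, their degeneracy locus in
\(\CC^3\) would have codimension at most two. So they have at least \(j+2\)
nonzero rows, and \(e_j+e_{n-1-j}\ge2\). Consequently,
\[
 6\ \ge\ \sum_{j=1}^k(e_j+e_{n-1-j})+e_{n-1}+e_n\ \ge\ 2k+2(2-e_1)\ \ge\ 6 .
\]
Equality forces \(k=1\), \(e_1=0\), and \(n=4\), which proves the claim.

\smallskip
\emph{Step 4: passing to rank four.}
Regard \(M\) as an \(\OO(m)\)-valued form on \(\bigoplus\OO((m-e_i)/2)\),
where \(m\in\{1,2\}\) has the parity of the \(e_i\). If \(n\) is odd, then
\(m=2\), and we add the constant form \(-w^2\) on \(\OO(1)\). By Step~3 there
are five cases.
\begin{itemize}
\item If \(n\le2\), add the hyperbolic plane \(\OO\oplus\OO(m)\). The
resulting \(W\) has a section and is rational.
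\item If \((e_i)=(0,2,2,2)\), then \(M_{11}=0\), so again \(W\) has a section.
\item If \((e_i)=(2,2,2)\), then \(W\) is of Verra type.
\item If \((e_i)=(1,1,1,3)\), then \(W\) is of cubic type.
\item If \((e_i)=(1,1,1,1,1,1)\), then \(M\) is a net of quadrics in
\(\PP^5\). Choose a base point \(v\). By \eqref{eq:smooth}, \(M(x)v\ne0\) for
all \(x\ne0\), so we may take \(\cE=v^\perp/v\). Then
\[
 W=\{(x,y)\in\PP^2\times\PP(\CC^6/v):v^tM(x)y=y^tM(x)y=0\}.
\]
Both equations are linear in \(x\). The fibers of \(W\to\PP^4\) are thus
nonempty linear spaces, and this map is birational.
\end{itemize}

In each case the rank-four form differs from \(M\), over \(U\), by a
topologically trivial summand. So it has \(w_2=\alpha\). Its pullback to
\(F\times_B\widetilde U\) has the Lagrangian subbundle \(E\). It is therefore
the complexification of the real bundle underlying \(E\), and has
\(w_2=c_1(E)\bmod2\). Pullback along a \(\PP^1\)-fibration is injective on
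\(H^2\). Hence \(\rho^*b_W=\rho^*b\), and Step~1 gives \(b_W\in\{b,b+h\}\).
\end{proof}

\subsection{Rationality for a smooth discriminant}

\begin{proposition}\label{prop:smooth}
Let \(X\) contain a plane \(P\) with smooth discriminant sextic. If
\(d(R)\equiv2\pmod4\) for some \(R\in A(X)\), then \(X\) is rational.
\end{proposition}
\begin{proof}
Let \(z\) be the pullback of \(R\) to \(W=\Bl_PX\). The class \(a(z)\) from
the proof of Lemma~\ref{lem:cylinder} is a divisor class on \(F\), of degree
\(z\cdot f\) on the fibers of \(p\). If this degree is odd, then \(p\) has a
rational section and \(X\) is rational, as in \cite{Has99}.

Otherwise we can add a multiple of \(H\) to \(R\) so that \(z\cdot f=0\).
This does not change \(d(R)\). Put \(D=\delta z\) and \(m=R\cdot H\). The
projection formula gives \(z\cdot\xi^2=z\cdot\xi h=m\). By \eqref{eq:delta},
\[
 D\cdot h=m,\qquad b_W\cdot D\equiv m\pmod2,\qquad R^2=m^2-D^2 .
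\]
Hence \(d(R)=2m^2-3D^2\equiv2m+D^2\pmod4\). Set \(b=b_W+D\). Since \(W\) is
of cubic type and \(D^2\) is even, \eqref{eq:table} gives
\[
 b^2\equiv2+d(R)\equiv0\pmod4,\qquad b\cdot(D+h)\equiv1\pmod2 .
\]

Let \(W'\) be a bundle given by Proposition~\ref{prop:models} for \(b\). It
is birational to \(X\) by Lemma~\ref{lem:birational}, so we are done if it is
rational. In the other two cases, \(b^2\equiv0\pmod4\) and \eqref{eq:table}
show that \(W'\) is of Verra type and that \(b_{W'}=b\).

By Lemma~\ref{lem:cylinder}, there is an algebraic cycle \(z'\) on \(W'\)
with \(\delta z'=D+h\), and \(z'\cdot\xi^2\) is odd. But \(\xi^2\) is the
fiber class of the second projection \(W'\to\PP^2_y\). The generic fiber of
this projection is therefore a smooth quadric with a point of odd degree. It
has a rational point by Springer's theorem, so \(W'\) is rational.
\end{proof}

\subsection{Smooth specialization}\label{sec:specialization}
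In a smooth projective family, the rational fibers lie over a countable union
of closed subsets of the base, all of whose fibers are rational
\cite[Theorem~1 and the discussion following it]{KT}.

\begin{proposition}\label{prop:sufficiency}
Proposition~\ref{prop:smooth} holds without the assumption on the sextic.
\end{proposition}
\begin{proof}
Saturating \(\langle H,R\rangle\) shows that \(X\in\cC_8\cap\cC_d\) for some
\(d\equiv2\pmod4\). In the space of smooth cubic forms, take an irreducible
component of this intersection through \(X\). It has codimension at most two.
The period map is a submersion, so a very general member \(X'\) has
\(\rk A(X')\le3\). By specialization, it suffices to show that a plane
\(P\subset X'\) has smooth discriminant.

Suppose it does not. Since \(\Bl_PX'\) is smooth, \eqref{eq:smooth} shows
that some residual quadric has corank at least two, and so contains a plane
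\(P'\). We have \(P'\ne P\). Otherwise the conics cut on \(P\) by the
residual quadrics would span at most a pencil, and \(X'\) would be singular
at a base point. Thus \(P'\) meets \(P\) in a line, \(P\cdot P'=-1\), and
\[
 d(xP+yP')=8(x^2-xy+y^2).
\]
Modulo \(\langle H,P,P'\rangle\), every class of \(A(X')\) has a
representative \(xP+yP'+wH\) with rational coefficients and
\(|x|,|y|\le\frac12\). On it the form \(d\) is at most \(6\), so it lies in
\(\ZZ H\), because labellings have discriminant at least \(8\). Hence
\(A(X')=\langle H,P,P'\rangle\), and all discriminants are divisible by
\(8\). This contradicts \(X'\in\cC_d\).
\end{proof}

\subsection{Necessity and the proof of the main theorem}\label{sec:necessity}
We use the notation of Section~\ref{sec:quantum}. No plane is needed here.

\begin{lemma}\label{lem:atoms}
Restrict \(\tilde\bt\) to \(H^{(0)}(\widetilde V)\), and let \(\Omega\) be an
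algebraic closure of the fraction field of \(\Lambda[[\tilde\bt]]\). Then
\(\KK_{\widetilde V}\) and the \(\KK_{V_j}\) embed in \(\Omega\). Over
\(\Omega\), the map \(J\) identifies the atoms of \(\widetilde V\) with those
of \(V_0,\dots,V_{r-1}\), preserving gradings, products, and Euler elements.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:iritani}(ii), \(\bt_j\) lies in \(H^{(0)}(V_j)\) and
\(J\) preserves the grading. Put \(\bs_j=\bt_j-\bt_j|_{Q=\tilde\bt=0}\). As
\(J\) is invertible, \(\Lambda[[\tilde\bt]]=\Lambda[[\bs_0,\dots,\bs_{r-1}]]\).

The substitution \(\cR_{V_j}\to\Lambda[[\tilde\bt]]\) translates the
variables of the polynomials \(P_\beta\). It sends \(y^\beta\) to
\(Q^{\bar\beta}e^{\bs_j\cdot\beta}\) times a nonzero monomial in \(q\). Only
finitely many effective \(\beta\) have a given image \(\bar\beta\), and their
exponentials are linearly independent over the polynomials. So the
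substitution is injective. The substitution for \(\widetilde V\) is injective
as well, since it is so on Novikov monomials. This gives the embeddings.

It remains to see that different factors have no Euler eigenvalue in common.
The product of \(V_j\) does not depend on the \(H^0\)-coordinate of
\(\bs_j\), which enters \(\Eu\) only as an added scalar. Differentiating by
this coordinate thus sends the eigenvalues of the \(j\)-th factor to \(1\),
and those of the other factors to \(0\).
\end{proof}

\begin{lemma}\label{lem:constant}
Suppose that \(H^{(2)}(V)\) lies in a single cohomological degree. Then for
every atom \(\cA\), the subspace
\(\cA^{(2)}\subset H^{(2)}(V)\otimes\KK_V\) is defined over \(\CC\).
\end{lemma}
\begin{proof}
Put \(\kappa=\Eu\,\star\), and let \(\mu\) act on \(H^l(V)\) by
\((l-\dim V)/2\). Flatness of the quantum connection gives
\(\partial_i\kappa=(\phi_i\star)+[\phi_i\star,\mu]\). Restrict all operators
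to \(H^{(2)}(V)\otimes\KK_V\), where \(\mu\) is a scalar. There
\(\partial_i\kappa=\phi_i\star\) commutes with \(\kappa\).

The projector \(\Pi\) onto \(\cA^{(2)}\) is a polynomial in \(\kappa\), so
\(\partial_i\Pi\) commutes with \(\Pi\). Differentiating \(\Pi^2=\Pi\) now
gives \((2\Pi-1)\partial_i\Pi=0\). As \((2\Pi-1)^2=1\), we get
\(\partial_i\Pi=0\) for all \(i\). So \(\Pi\) has entries in \(\CC\).
\end{proof}

\begin{definition}
An atom \(\cA\) is \emph{special} if
\begin{enumerate}
\item[(1)] it has no odd part, and \(\dim\cA^{(2)}=1\);
\item[(2)] it contains a subspace \(N\) of dimension \(21\) on which \(\Eu\)
acts as a scalar and \(x\star x'=\langle x,x'\rangle\,\varepsilon\), for some
nondegenerate symmetric form on \(N\) and some nonzero \(\varepsilon\in\cA\).
\end{enumerate}
\end{definition}

By the Nullstellensatz, these conditions are insensitive to extensions of
algebraically closed fields. So the identification in Lemma~\ref{lem:atoms}
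preserves special atoms, in both directions.

\begin{lemma}\label{lem:cubic-atom}
Every smooth cubic fourfold \(X\) has a special atom.
\end{lemma}
\begin{proof}
The monodromy group of cubic fourfolds fixes the powers of the hyperplane
class and is Zariski dense in the orthogonal group of
\(H^4_{\mathrm{prim}}(X,\CC)\simeq\CC^{22}\) \cite{Be86}. By deformation
invariance, this orthogonal group preserves every Gromov--Witten invariant.

Let \(v\) be the component of \(\bt\) in \(H^4_{\mathrm{prim}}\). It is the
generic element of \(H^{2,2}_{\mathrm{prim}}\), so \(v^2\ne0\). Let
\(N=v^\perp\subset H^4_{\mathrm{prim}}(X,\KK_X)\). This space is
nondegenerate of dimension \(21\), and it contains \(H^{3,1}(X)\).

Let \(\mathrm O(N)\) act trivially on the orthogonal complement \(N^\perp\)
in \(H^*(X,\KK_X)\). It fixes \(\bt\) and \(\Eu\). A reflection of \(N\)
defined over \(\CC(t_i:p_i=2)\) preserves the coefficient of each \(y^\beta\)
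in the quantum product. Such reflections generate a Zariski dense subgroup,
so \(\mathrm O(N)\) acts by algebra automorphisms.

By Schur's lemma, \(\Eu\) acts on \(N\) as a scalar. Hence \(N\) lies in a
single atom, which satisfies (1). For \(x,x'\in N\), the product
\(x\star x'\) is fixed by \(-1\in\mathrm O(N)\), so it lies in \(N^\perp\).
Its coordinates are then invariant bilinear forms on \(N\). Thus
\(x\star x'=(x\cdot x')\varepsilon\) for a fixed \(\varepsilon\). Finally,
\(\varepsilon\ne0\) because \(\int_Xx\star x'=x\cdot x'\).
\end{proof}

\begin{lemma}\label{lem:K3}
A smooth projective surface with a special atom is birational to a K3 surface.
\end{lemma}
\begin{proof}
The surface has \(p_g>0\), so its minimal model \(S\) has \(K_S\) nef. The
atom of a point has dimension one, so \(S\) has a special atom by
Lemma~\ref{lem:atoms}. For effective \(\beta\neq0\), the space of unpointed
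genus-zero stable maps has virtual dimension \(-K_S\cdot\beta-1<0\). Hence
\(\star\) is the cup product, \(\Eu-t_0\) is nilpotent, and the only atom is
all of \(H^*(S,\KK_S)\). By (1), \(b_1(S)=0\) and \(p_g(S)=1\). Noether's
formula gives
\[
 b_2(S)=22-K_S^2 .
\]

The space \(N\) is spanned by isotropic vectors. These have square zero, so
\(N\subset H^2\oplus H^4\). By (2), \(N\) projects isomorphically onto a
nondegenerate subspace \(N'\subset H^2(S,\KK_S)\). Since \(\Eu-t_0\) kills
\(N\), the class \(K_S\) is orthogonal to \(N'\).

The orthogonal complement of \(N'\) is nondegenerate of dimension
\(1-K_S^2\), and \(K_S^2\ge0\). If \(K_S\) were numerically nonzero, it would
span this complement and have square zero, which is impossible. So \(K_S\) is
numerically trivial. It is effective, hence trivial, and \(S\) is a K3 surface.
\end{proof}

We can now prove Gu\'er\'e's result \cite{Gu2} in the form that we need.

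\begin{proposition}\label{prop:necessity}
If a smooth cubic fourfold \(X\) is rational, then \(T(X)\) is Hodge
isometric to \(T(S)(-1)\) for some projective K3 surface \(S\).
\end{proposition}
\begin{proof}
For a complex class \(\omega\) in middle cohomology, let \(T_\omega\) be the
smallest primitive sublattice of integral cohomology modulo torsion whose
complex span contains \(\omega\). If \(\omega\) spans \(H^{3,1}(X)\), then
\(T_\omega=T(X)\). If it spans \(H^{2,0}(Z)\) for a surface \(Z\), then
\(T_\omega=T(Z)\).

Consider a blow-up \(\widetilde V\to V_0\) of rational fourfolds, with center
\(Z\). For both fourfolds \(H^{(2)}=H^{3,1}\), while
\(H^{(2)}(Z)=H^{2,0}(Z)\). Take a special atom of \(\widetilde V\) and the
corresponding atom of \(V_0\) or \(Z\). By Lemma~\ref{lem:constant}, their
parts \(\cA^{(2)}\) are spanned by complex classes \(\tilde\omega\) and
\(\omega\). Hence \(J\tilde\omega=g\omega\) with
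\(g\in\Lambda[[\tilde\bt]]\), and so \(J^\circ\tilde\omega\) is a multiple of
\(\omega\).

Write \(\tilde\omega=\varphi^*\alpha+\psi\gamma\), with
\(\alpha\in H^{3,1}(V_0)\) and \(\gamma\in H^{2,0}(Z)\). The second term is
absent unless \(r=2\). By homogeneity, the entries of \(J^\circ\) from
\(H^4\) to \(H^4\) are constant, and for \(r=2\) those from \(H^4\) to
\(H^2\) are constant multiples of \(q\). Theorem~\ref{thm:iritani}(iii)
therefore gives
\[
 J^\circ\tilde\omega=(\alpha,\pm q\gamma).
\]
Up to a scalar, \(\tilde\omega\) is thus \(\varphi^*\omega\) if the atom
belongs to \(V_0\), and \(\psi\omega\) if it belongs to \(Z\). The maps
\(\varphi^*\) and \(\psi\) are primitive embeddings of integral Hodge
structures. The first preserves the pairing and the second reverses its sign.
So \(T_{\tilde\omega}\simeq T_\omega\) in the first case, and
\(T_{\tilde\omega}\simeq T_\omega(-1)\) in the second.

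By weak factorization \cite[Theorem~0.1.1]{AKMW}, a chain of blow-ups and
blow-downs of smooth projective fourfolds, with smooth connected centers,
joins \(X\) to \(\PP^4\). Follow the atom of Lemma~\ref{lem:cubic-atom} along
this chain. Since \(H^{3,1}(\PP^4)=0\), at some blow-down it passes to the
center \(Z\), which must be a surface. By Lemma~\ref{lem:K3}, \(Z\) is
birational to a K3 surface \(S\). The isometries above give
\(T(X)\simeq T(Z)(-1)\simeq T(S)(-1)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessity} and Lemma~\ref{lem:AT} give
(a)\(\Rightarrow\)(b). An admissible discriminant is even and not divisible
by \(4\), so (b)\(\Rightarrow\)(c). Proposition~\ref{prop:sufficiency} gives
(c)\(\Rightarrow\)(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank-three}]
We have \(d(wH+xP+yR)=8x^2+6y(\tau x+ny)\). This form takes a value congruent
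to \(2\) modulo \(4\) exactly when \(\tau\) or \(n\) is odd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, and J. W{\l}odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{AT} N. Addington and R. Thomas,
\emph{Hodge theory and derived categories of cubic fourfolds},
Duke Math. J. \textbf{163} (2014).

\bibitem{AM} M. Artin and D. Mumford,
\emph{Some elementary examples of unirational varieties which are not rational},
Proc. London Math. Soc. \textbf{25} (1972).

\bibitem{ABB} A. Auel, M. Bernardara, and M. Bolognesi,
\emph{Fibrations in complete intersections of quadrics, Clifford algebras,
derived categories, and rationality problems},
J. Math. Pures Appl. \textbf{102} (2014).

\bibitem{ABBV} A. Auel, M. Bernardara, M. Bolognesi, and A. V\'arilly-Alvarado,
\emph{Cubic fourfolds containing a plane and a quintic del Pezzo surface},
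Algebr. Geom. \textbf{1} (2014).

\bibitem{Be86} A. Beauville,
\emph{Le groupe de monodromie des familles universelles d'hypersurfaces et
d'intersections compl\`etes}, Lecture Notes in Math. \textbf{1194}, Springer, 1986.

\bibitem{Be00} A. Beauville,
\emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000).

\bibitem{BFGMP} V. Benedetti, A. Fay, J. Gu\'er\'e, L. Manivel, and N. Perrin,
\emph{An atomic criterion for irrationality without quantum computations},
arXiv:2607.26718.

\bibitem{BKK} G. Bini, G. Kapustka, and M. Kapustka,
\emph{Symmetric locally free resolutions and rationality problems},
arXiv:2005.02092.

\bibitem{CKKM} C. Camere, G. Kapustka, M. Kapustka, and G. Mongardi,
\emph{Verra four-folds, twisted sheaves, and their involutions},
Int. Math. Res. Not. (2019).

\bibitem{Fay} A. Fay,
\emph{Quantum cohomology and irrationality of K\"uchle fourfolds},
arXiv:2611.21576.

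\bibitem{GvG1} F. Galluzzi and B. van Geemen,
\emph{Invariants of vanishing Brauer classes}, arXiv:2310.18200.

\bibitem{GvG2} F. Galluzzi and B. van Geemen,
\emph{Some families of birational cubic and Verra fourfolds}, arXiv:2611.15908.

\bibitem{vG} B. van Geemen,
\emph{Some remarks on Brauer groups of K3 surfaces},
Adv. Math. \textbf{197} (2005).

\bibitem{Gu1} J. Gu\'er\'e,
\emph{On the irrationality of cubic fourfolds}, arXiv:2603.04518.

\bibitem{Gu2} J. Gu\'er\'e,
\emph{Integral Hodge structures and atoms of fourfolds}, arXiv:2610.40811.

\bibitem{Has99} B. Hassett,
\emph{Some rational cubic fourfolds}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem{Has00} B. Hassett,
\emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000).

\bibitem{Hu} X. Hu,
\emph{Big quantum cohomology of Fano complete intersections}, arXiv:1501.03683.

\bibitem{IOOV} C. Ingalls, A. Obus, E. Ozman, and B. Viray,
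\emph{Unramified Brauer classes on cyclic covers of the projective plane},
arXiv:1310.8005.

\bibitem{Ir1} H. Iritani,
\emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{Ir2} H. Iritani,
\emph{Notes on the decomposition theorem for blowups}, arXiv:2604.10028.

\bibitem{JMM} A. Jacovskis, R. Meinsma, and R. Moschetti,
\emph{The Verra involution on special cubic fourfolds}, arXiv:2610.32952.

\bibitem{KKPY} L. Katzarkov, M. Kontsevich, T. Pantev, and T. Y. Yu,
\emph{Birational invariants from Hodge structures and quantum multiplication},
arXiv:2508.05105.

\bibitem{KT} M. Kontsevich and Yu. Tschinkel,
\emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019).

\bibitem{Nik} V. V. Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications},
Math. USSR-Izv. \textbf{14} (1980).

\bibitem{OAI} OpenAI,
\emph{Irrational cubic fourfolds with geometric K3 categories},
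preprint, 2026, github.com/openai/math.

\bibitem{RS} F. Russo and G. Staglian\`o,
\emph{Some rational cubic fourfolds containing a plane and their associated
K3 surfaces}, arXiv:2611.40083.

\bibitem{Singh} S. K. Singh,
\emph{Rationality of cubic fourfolds containing a plane}, arXiv:2611.39155.

\bibitem{Voi} C. Voisin,
\emph{Th\'eor\`eme de Torelli pour les cubiques de \(\PP^5\)},
Invent. Math. \textbf{86} (1986).

\bibitem{YY} S. Yang and X. Yu,
\emph{On lattice polarizable cubic fourfolds}, Res. Math. Sci. \textbf{10} (2023).

\end{thebibliography}
\end{document}
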